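\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Chern--Simons systems with arbitrary coupling]{Vortices and condensates of Abelian Chern--Simons systems with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liouville systems are the small amplitude limit of the self-dual Abelian Chern--Simons model with several Higgs fields. Existence for this model has been known for positive definite coupling matrices and for some special $2\times2$ matrices. We prove that topological vortices exist in the plane for every real symmetric invertible matrix and every configuration of vortex points. We also treat singular matrices, under a condition that is necessary when every Higgs field has a vortex and the vacuum parameters are generic. On a closed surface we compute the Leray--Schauder degree attached to each non-degenerate vacuum. In particular, condensates of Liouville type exist whenever the masses of the limiting Liouville system are positive, even if these masses are critical.
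\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the system
\begin{equation}\label{main}
\Delta u_i=\frac1{\epsilon^2}\sum_{j,k=1}^n a_{ij}a_{jk}\,e^{u_j}(e^{u_k}-v_k)+4\pi\sum_{l=1}^L\gamma_{il}\delta_{p_l},\qquad i\in I:=\{1,\dots,n\},
\end{equation}
posed on $\R^2$ or on a closed connected Riemann surface $(M,g)$ of volume one. Here $A=(a_{ij})$ is a real symmetric matrix, $v\in\R^n$, $\epsilon>0$, the vortex points $p_1,\dots,p_L$ are distinct, and $\gamma_{il}\ge0$. The sources may differ from one component to another. We write $\gamma_l=(\gamma_{1l},\dots,\gamma_{nl})$, and $N=\sum_l\gamma_l$ for the vector of vortex numbers. A solution is smooth away from the $p_l$, and $u-2\gamma_l\log|x-p_l|$ is $C^2$ in an isothermal chart around $p_l$.

System \eqref{main} is the self-duality equation of the relativistic Abelian Chern--Simons model with $n$ Higgs fields, due to Kim, Lee, Ko, Lee and Min \cite{KLKLM}. If the $i$-th field has charge vector $q_i$ and $\kappa$ is the matrix of Chern--Simons levels, then $a_{ij}=q_i\cdot\kappa^{-1}q_j$ up to normalization, and $e^{u_i}$ is the squared modulus of that field. The model gives $A$ no sign. Purely mutual statistics corresponds to an indefinite $\kappa$, and $A$ is singular when there are more Higgs fields than gauge fields. Solutions on $\R^2$ are called vortices and solutions on $M$ are called condensates. A vortex is \emph{topological} if $A(e^u-v)\to0$ at infinity.

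It is convenient to write \eqref{main} in vector form. Exponentials, logarithms, square roots and inequalities of vectors are understood componentwise. For $y\in\R^n$ let
\[
\sigma(y)=A(y-v),\qquad \Theta_i(y)=y_i\sigma_i(y),\qquad W(y)=\sum_iy_i\sigma_i(y)^2 .
\]
Throughout, $\phi=e^u$ and $f=\sqrt\phi$. The system and its energy are
\[
\Delta u=\epsilon^{-2}A\Theta(\phi)+4\pi\sum_l\gamma_l\delta_{p_l},\qquad
\cE(u)=\int\big(4|\nabla f|^2+\epsilon^{-2}W(\phi)\big).
\]

Suppose that $A$ is invertible and $\zeta:=Av>0$. If we put $\hat u_i=u_i-2\log\epsilon$ and formally let $\epsilon\to0$, we obtain the singular Liouville system
\begin{equation}\label{liou}
\Delta\hat u_i+\sum_ja_{ij}\zeta_je^{\hat u_j}=4\pi\sum_l\gamma_{il}\delta_{p_l}\quad\text{on }M .
\end{equation}
Its masses $\rho_j=\zeta_j\int_Me^{\hat u_j}$ are given by $\rho=4\pi A^{-1}N$. This link with condensates is one of the motivations for the theory of Liouville systems. Lin and Zhang \cite{LZ} and Gu and Zhang \cite{GZ1} computed the degree of such systems when $\rho$ avoids a family of critical hypersurfaces. They assume that all components have the same sources and that $A$ is nonnegative and strongly interacting, which makes $A$ indefinite for $n\ge2$. Gu and Zhang \cite{GZ2} then studied bubbling at critical $\rho$, for sources of negative strength.

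For condensates the sources are positive, and $\rho$ cannot be moved off a critical hypersurface. Indeed \eqref{liou} may have no solution. Take $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $v=(1,1)$ and one vortex point with $\gamma_1=(2,2)$. The maximum principle reduces \eqref{liou} to $\Delta\hat u+e^{\hat u}=8\pi\delta_{p_1}$, which is not solvable on a rectangular torus \cite{LW}. One therefore wants an existence theory for \eqref{main} itself, with no condition on the signature of $A$ and no exceptional hypersurfaces.

For $n=1$, topological vortices were found by Wang \cite{W} and by Spruck and Yang \cite{SY}. Condensates were found by Caffarelli and Yang \cite{CY}, and a second condensate by Tarantello \cite{T}. For positive definite $A$, Yang \cite{Y} proved the existence of topological vortices. Condensates for Cartan matrices and their relatives were obtained in \cite{NT,HT1,HLTY,HLY,HT2}. For the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, Lin, Ponce and Yang \cite{LPY} constructed topological vortices, and Lin and Prajapat \cite{LP} found a maximal and a mountain pass condensate. Uniqueness and bubbling for this matrix are studied in \cite{HLL,HHL,H1,CLZ}, and further $2\times2$ matrices are treated on a torus in \cite{H2}. For models with more Higgs fields than gauge fields see \cite{K,S}. We know of no existence theorem for a general indefinite matrix. Our main result is the following.

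\begin{thm}\label{thm-main}
Let $A$ be any real symmetric invertible matrix, let $v>0$, and let the points $p_l$ and strengths $\gamma_{il}\ge0$ be arbitrary.
\begin{itemize}
\item[(1)] For every $\epsilon>0$, system \eqref{main} has a solution on $\R^2$ with $e^{u(x)}\to v$ as $|x|\to\infty$.
\end{itemize}
Moreover there is $\epsilon_0>0$, depending only on $(M,g)$, $A$ and $v$, such that the following hold for $\epsilon(1+|N|)\le\epsilon_0$.
\begin{itemize}
\item[(2)] System \eqref{main} has a solution on $M$, and $e^u\to v$ in every $L^p(M)$, $p<\infty$, as $\epsilon\to0$. If $N_i>0$ and $(A^{-1}N)_i\ne0$ for all $i$, there is a second solution.
\item[(3)] If $Av>0$ and $A^{-1}N>0$, there is a solution of Liouville type:
\[
C^{-1}\epsilon^2\le\int_Me^{u_i}\le C\epsilon^2,\qquad i\in I,
\]
with $C$ independent of $\epsilon$.
\end{itemize}
\end{thm}

The condition $A^{-1}N>0$ in (3) only says that the masses of \eqref{liou} are positive. It does not matter whether they are critical.

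The earlier proofs use a coercive functional, which requires $A$ to be definite, or a comparison principle, which requires a special sign pattern. In general neither is available. We work with the energy $\cE$ instead. It is not the functional whose critical points solve \eqref{main}, but it is nonnegative for every $A$, and on solutions its value is fixed by the vortex numbers. This is the classical Bogomolny identity. Our observation is that it yields all the a priori estimates that degree theory needs. It bounds $\nabla f$ in $L^2$, where the nonlinearity is a polynomial in $f$. By the device of Modica and Mortola (see \cite{Mo}), it also bounds the area of the set where $\phi$ has left a given vacuum. On closed surfaces we then deform the equation to the constants, as in Mawhin's continuation method \cite{Ma}. Degree theory has been used for these equations before, for instance for the integral constraints in \cite{HLY} and for a scalar equation in \cite{HS}.

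We do not decide when \eqref{liou} itself is solvable at critical masses. Nor do we address uniqueness, or non-topological vortices in the plane.

Section 2 states the detailed results, including those for singular $A$, and derives Theorem \ref{thm-main} from them. Section 3 contains the energy identity and its first consequences. The planar results are proved in Section 4 and the results on closed surfaces in Section 5. The local estimate used in Section 4 is proved in Section 6.

\section{Results on vortices and condensates}

We begin with the plane, where $A$ may be singular. Let $E$ be the range of $A$, let $\R^n_+=[0,\infty)^n$, and let
\[
\cP=\{y\in\R^n_+:\ \sigma(y)=0\}.
\]
We use two conditions:
\begin{align*}
&(V1):\quad A\xi\ne0\ \text{ for all }\xi\in\R^n_+\setminus\{0\}.\\
&(V2):\quad \textstyle\sum_iy_i\xi_i^2>0\ \text{ for all }y\in\cP\text{ and }\xi\in E\setminus\{0\}.
\end{align*}
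Both hold if $A$ is invertible and $v>0$, since then $\cP=\{v\}$. Fix arbitrary constants $c_i>0$ and put
\[
h_i(x)=c_i\prod_l|x-p_l|^{2\gamma_{il}}.
\]

\begin{thm}\label{thm-plane}
Let $A$ be any real symmetric matrix, $v>0$ and $\epsilon>0$.
\begin{itemize}
\item[(1)] If $(V1)$ and $(V2)$ hold, then \eqref{main} has a topological solution on $\R^2$ such that $u-\log h$ takes values in $E$ and
\[
\cE(u)=4\pi\max_{y\in\cP}N\cdot y .
\]
\item[(2)] If $(V1)$ fails and $N>0$, then \eqref{main} has no solution of finite energy on $\R^2$.
\end{itemize}
\end{thm}

\begin{rem}
Condition $(V2)$ holds for all $v$ outside finitely many hyperplanes. Indeed, suppose it fails at a point $y\in\cP$ with support $J$. Then the space of $\xi\in E$ that vanish on $J$ is nonzero, and $\xi\cdot v=\xi\cdot y=0$ on this space. So for such generic $v$ and for $N>0$, topological vortices of finite energy exist if and only if $(V1)$ holds.
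\end{rem}

For invertible $A$ the profile of a topological vortex is controlled uniformly in the position of the vortex points.

\begin{thm}\label{thm-profile}
Let $A$ be invertible and $v>0$. Every topological solution on $\R^2$ satisfies
\[
\cE(u)=4\pi v\cdot N,\qquad \epsilon^{-2}\int_{\R^2}\Theta(\phi)=-4\pi A^{-1}N,\qquad |\phi(x)-v|\le Ce^{-c\,d(x)/\epsilon},
\]
where $d(x)=\min_l|x-p_l|$. The constants $C,c>0$ depend only on $A$, $v$ and an upper bound for $|N|$.
\end{thm}

In the next three theorems we work on $M$, the matrix $A$ is invertible, and $v\in\R^n$ is arbitrary. Set $m=A^{-1}N$. Let $G$ be the Green's function of $-\Delta$ with zero mean, and let
\[
u^0=-4\pi\sum_l\gamma_lG(\cdot,p_l).
\]
We seek $u=u^0+w$ with $w\in X:=C(M;\R^n)$. A bar denotes the mean over $M$, and $\Delta^{-1}$ is the inverse of $\Delta$ on functions of zero mean. For $\tau\in[0,1]$ define
\begin{equation}\label{T}
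\begin{aligned}
F_\tau(w)&=\epsilon^{-2}A\Theta(e^{\tau u^0+w})+4\pi N,\\
\cT_\tau(w)&=\bar w-\overline{F_\tau(w)}+\tau\Delta^{-1}\big(F_\tau(w)-\overline{F_\tau(w)}\big).
\end{aligned}
\end{equation}
Condensates correspond to fixed points of $\cT_1$. By the degree of an open set $\cO\subset X$ we mean the Leray--Schauder degree of $\mathrm{Id}-\cT_1$ on the intersection of $\cO$ with a large ball. It is defined when the fixed points in $\overline{\cO}$ are bounded and none lies on $\partial\cO$.

A \emph{vacuum} is a point $y\in\R^n_+$ with $\Theta(y)=0$. Let $J$ be its support and $A_J$ the corresponding principal submatrix, with $\det A_\emptyset=1$. Since $D\Theta=\diag(\sigma)+\diag(y)A$,
\begin{equation}\label{det}
\det D\Theta(y)=\det A_J\prod_{i\in J}y_i\prod_{i\notin J}\sigma_i(y).
\end{equation}
We call $y$ \emph{non-degenerate} if this number is nonzero.

For such $y$ let $\mathbb B_\eta$ be the closed ball of radius $\eta$ about $y$ in $\R^n$. Choose $\eta$ so small that $\Theta$ is a diffeomorphism near $\mathbb B_{2\eta}$, and so that the coordinates with $i\in J$ and the functions $\sigma_i$ with $i\notin J$ do not vanish on $\mathbb B_{2\eta}$. Fix a smooth $\chi_y:\R^n\to[0,1]$ that equals $1$ on $\mathbb B_\eta$ and is supported in $\mathbb B_{2\eta}$. The \emph{sector} of $y$ is
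\[
\cO_y=\Big\{w\in X:\ \int_M\chi_y(e^{u^0+w})>\tfrac12\Big\}.
\]
Sectors of different vacua are disjoint if the balls are disjoint.

\begin{thm}\label{thm-degree}
Let $y$ be a non-degenerate vacuum with support $J$, and suppose $m_i\ne0$ for $i\notin J$. There is $\epsilon_0>0$, independent of the points $p_l$ and the strengths $\gamma_{il}$, such that for $\epsilon(1+|N|)\le\epsilon_0$ the degree of $\cO_y$ is defined and equals
\[
d_y=\begin{cases}
\sgn\Big(\det A\,\det A_J\displaystyle\prod_{i\notin J}\sigma_i(y)\Big)&\text{if }m_i\sigma_i(y)<0\text{ for all }i\notin J,\\
0&\text{otherwise.}
\end{cases}
\]
Solutions in $\cO_y$ satisfy $e^u\to y$ in every $L^p(M)$, $p<\infty$, as $\epsilon\to0$.
\end{thm}

The next result is an a priori estimate for all condensates. Unlike the estimates for \eqref{liou}, it excludes no critical hypersurfaces.

\begin{thm}\label{thm-bound}
Suppose $N_i>0$ and $m_i\ne0$ for all $i$. For each $\epsilon_1>0$ there is $C$ such that every condensate with $\epsilon\ge\epsilon_1$ satisfies $\|u-u^0\|_X\le C$. There is no condensate for large $\epsilon$, and the degree of $X$ is zero for every $\epsilon>0$.
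\end{thm}

\begin{rem}
Let $n=3$, $a_{ij}=1-\delta_{ij}$ and $v=(\frac12,\frac12,\frac12)$. This matrix satisfies the hypotheses of \cite{LZ,GZ2}. It is indefinite, and \eqref{main} is neither cooperative nor competitive. Here $m_i=\frac12(N_1+N_2+N_3)-N_i$, and the vacua are $v$, $0$ and the permutations of $(1,1,0)$. We always have $d_v=1$. If $N_1,N_2,N_3$ satisfy the strict triangle inequalities, then $d_0=-1$. If $N_3>N_1+N_2$, then \eqref{liou} has no solution, and the degree $-1$ is carried by $(1,1,0)$ instead.
\end{rem}

Finally we relate the sector of $y=0$ to the Liouville system.

\begin{thm}\label{thm-liou}
Suppose $Av>0$ and $m>0$. For $\epsilon(1+|N|)\le\epsilon_0$, the solutions in $\cO_0$ satisfy $C^{-1}\epsilon^2\le\int_Me^{u_i}\le C\epsilon^2$. Let $u^k$ be such solutions with $\epsilon_k\to0$, and let $\hat u^k_i=u^k_i-2\log\epsilon_k$. Along a subsequence, one of the following holds.
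\begin{itemize}
\item[(1)] $\hat u^k-u^0$ converges in $C^1(M)$, and the limit of $\hat u^k$ solves \eqref{liou}.
\item[(2)] There is a nonempty finite set $Z$ such that $\hat u^k$ is locally uniformly bounded from above in $M\setminus Z$, and $\max_i\hat u_i^k$ is unbounded from above near each point of $Z$.
\end{itemize}
\end{thm}

Thus bubbling condensates exist whenever \eqref{liou} has positive masses and no solution.

\subsection{Proof of Theorem \ref{thm-main}}
Part (1) is Theorem \ref{thm-plane}(1) with $E=\R^n$ and $\cP=\{v\}$.

For (2), the point $v$ is a non-degenerate vacuum with $J=I$. Theorem \ref{thm-degree} gives $d_v=\sgn(\det A)^2=1$, and so a solution in $\cO_v$. Under the additional hypotheses, Theorem \ref{thm-bound} shows that $X\setminus\overline{\cO_v}$ has degree $-1$. This gives a second solution.

For (3), the point $0$ is a non-degenerate vacuum with $J=\emptyset$ and $\sigma(0)=-Av<0$. Hence $d_0=(-1)^n\sgn\det A\ne0$, and the bounds follow from Theorem \ref{thm-liou}. $\Box$

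\section{The energy identity}

The symmetry of $A$ gives
\begin{equation}\label{alg}
(y-v)\cdot A\Theta(y)=\sigma(y)\cdot\Theta(y)=W(y).
\end{equation}
The right hand side is nonnegative on $\R^n_+$, whatever the signature of $A$.

\begin{lem}\label{lem-energy}
Let $\Omega$ be $M$, or a smooth bounded planar domain containing all the $p_l$. Let $\lambda\ge0$, and let $u$ solve $\Delta u=\lambda A\Theta(\phi)+4\pi\sum_l\gamma_l\delta_{p_l}$ in $\Omega$ and be $C^1$ up to $\partial\Omega$. Then $f\in H^1(\Omega)$ and
\[
\int_\Omega\big(4|\nabla f|^2+\lambda W(\phi)\big)=4\pi v\cdot N+\int_{\partial\Omega}(\phi-v)\cdot\partial_\nu u .
\]
\end{lem}

\noindent{\bf Proof.}
Near $p_l$, either $f_i$ is $C^2$ or $|\nabla f_i|=O(|x-p_l|^{\gamma_{il}-1})$ with $\gamma_{il}>0$. So $f\in H^1$. Remove disks of radius $s$ around the $p_l$, multiply the equation by $\phi-v$ and integrate by parts. We use \eqref{alg} and $\nabla\phi_i\cdot\nabla u_i=4|\nabla f_i|^2$. Since $\phi_i(p_l)=0$ whenever $\gamma_{il}>0$,
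\[
\int_{\partial B_s(p_l)}(\phi_i-v_i)\,\partial_ru_i\to-4\pi\gamma_{il}v_i\quad\text{as }s\to0 .
\]
The identity follows. $\Box$

\medskip

Let $\chi$ be a smooth function on $\R^n$ such that $\R^n_+\cap\operatorname{supp}\nabla\chi$ is compact and $W>0$ there. On that set $f$ is bounded and $W$ is bounded below. Hence $|\nabla(\chi(\phi))|\le C|\nabla f|\sqrt{W(\phi)}$, and
\begin{equation}\label{MM}
\int_\Omega|\nabla(\chi(\phi))|\le C\,\|\nabla f\|_{L^2(\Omega)}\Big(\int_\Omega W(\phi)\Big)^{1/2}.
\end{equation}

In the rest of this section we assume $v>0$, $(V1)$ and $(V2)$. Let $\Pi$ be the orthogonal projection onto $E$. As $A$ is invertible on $E$,
\begin{equation}\label{proj}
|\Pi(y-v)|\le C_A|\sigma(y)|.
\end{equation}
Put $\cP_\delta=\{y\in\R^n_+:|\sigma(y)|\le\delta\}$.

\begin{lem}\label{lem-vac}
There are $\delta,c,C>0$ such that $\cP_\delta$ is compact and the following hold.
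\begin{itemize}
\item[(a)] $\sum_iy_i\xi_i^2\ge c|\xi|^2$ for $y\in\cP_\delta$ and $\xi\in E$. In particular $W\ge c|\sigma|^2$ on $\cP_\delta$.
\item[(b)] If $b\in\R^n$, $\psi\in E$ and $e^{b+\psi}\in\cP_\delta$, then $|\psi|\le C(1+|b|)$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
By $(V1)$, $|Ay|\ge c|y|$ on $\R^n_+$. So the sets $\cP_\delta$ are compact and decrease to $\cP$ as $\delta\to0$. Now (a) follows from $(V2)$ for small $\delta$, and we note that $\sigma(y)\in E$.

For (b) let $y=e^{b+\psi}$. We have $(e^t-v_i)t\ge\frac12v_i|t|-C$ for all real $t$. Together with \eqref{proj} this gives
\[
\tfrac12(\min_iv_i)\,|b+\psi|-C\le(y-v)\cdot(b+\psi)\le C|b|+C_A\delta|\psi|.
\]
It suffices to take $\delta\le\min_iv_i/(4C_A)$. $\Box$

\medskip

We fix this $\delta$. For a planar domain $\Omega$ set
\[
\cN(u;\Omega)=\int_\Omega\Big(|\nabla f|^2+\min\{1,\delta^{-2}|\sigma(\phi)|^2\}\Big).
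\]
This quantity bounds the area of the set where $\phi\notin\cP_\delta$.

\begin{lem}\label{lem-area}
Let $\epsilon=1$, and let $u$ have energy at most $\Lambda$ on a planar domain $\Omega$. Suppose $|\sigma(\phi)|\le\delta/2$ outside a compact subset of $\Omega$. Then $\cN(u;\Omega)\le C(\Lambda+\Lambda^2)$, where $C$ depends only on $A$ and $v$.
\end{lem}

\noindent{\bf Proof.}
Take a smooth $\chi$ with $\chi=0$ where $|\sigma|\le\delta/2$ and $\chi=1$ where $|\sigma|\ge\delta$. By Lemma \ref{lem-vac}, \eqref{MM} applies. The function $\chi(\phi)$ has compact support in $\Omega$, so the Sobolev inequality gives
\[
|\{|\sigma(\phi)|\ge\delta\}|\le\int\chi(\phi)^2\le C\Big(\int|\nabla(\chi(\phi))|\Big)^2\le C\Lambda^2 .
\]
On the rest of $\Omega$ we have $|\sigma(\phi)|^2\le CW(\phi)$. $\Box$

\section{Vortices in the plane}

A dilation reduces the problem to $\epsilon=1$ and preserves the energy. We take $\epsilon=1$ in this section.

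\medskip

\noindent{\bf Proof of Theorem \ref{thm-plane}.}
Write $u=\log h+\psi$. We look for $\psi$ with values in $E$ such that
\[
\Delta\psi=A\Theta(he^\psi),\qquad he^\psi:=(h_ie^{\psi_i})_{i\in I}.
\]

\noindent{\bf Step one: solutions on large disks.}
If $x$ is not a vortex point, the function $\psi\mapsto\sum_i(h_i(x)e^{\psi_i}-v_i\psi_i)$ is strictly convex and coercive on $E$. Let $\psi_0(x)$ be its minimizer. It is smooth in $x$ by the implicit function theorem. Since $he^{\psi_0}-v$ is orthogonal to $E$, we have $he^{\psi_0}\in\cP$.

For large $R$ and $\tau\in[0,1]$ consider
\begin{equation}\label{dir}
\Delta\psi=\tau A\Theta(he^\psi)\ \text{ in }B_R,\qquad\psi=\psi_0\ \text{ on }\partial B_R .
\end{equation}
A continuous solution lies in $W^{2,p}(B_R)$ for all $p<\infty$, and is $C^2$ inside by Schauder theory. Since $\int_{\partial B_R}\partial_\nu\log h=4\pi N$, Lemma \ref{lem-energy} reads
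\begin{equation}\label{en-disk}
\int_{B_R}\big(4|\nabla f|^2+\tau W(\phi)\big)=\int_{\partial B_R}(\phi-v)\cdot\partial_\nu\psi+\int_{\partial B_R}\phi\cdot\partial_\nu\log h .
\end{equation}
On $\partial B_R$ we have $\phi\in\cP$ and $\partial_\nu\psi\in E$, so the first boundary integral vanishes. Also $\cP$ is compact and $|\nabla\log h|\le C/R$ there. Hence
\begin{equation}\label{en-bound}
\int_{B_R}\big(4|\nabla f|^2+\tau W(\phi)\big)\le C,
\end{equation}
with $C$ independent of $R$ and $\tau$.

Fix $R$, and let $H$ be the harmonic extension of the boundary values. By \eqref{en-bound} and the boundary condition, $f$ is bounded in $H^1(B_R)$, hence in $L^8$. Since $|\Theta(\phi)|\le C(1+|f|^4)$, the right hand side of \eqref{dir} is bounded in $L^2$. So $\psi-H$ is bounded in $C(\overline{B_R};E)$, uniformly in $\tau$.

Problem \eqref{dir} has the form $\psi-H=\tau\mathcal K(\psi-H)$, where $\mathcal K$ is a continuous compact map on $C(\overline{B_R};E)$. Schaefer's fixed point theorem gives a solution $\psi^R$ for $\tau=1$.

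\medskip

\noindent{\bf Step two: the limit $R\to\infty$.}
Let $u^R=\log h+\psi^R$. Since $\sigma(\phi)=0$ on $\partial B_R$, Lemma \ref{lem-area} and \eqref{en-bound} give $\cN(u^R;B_R)\le\Lambda$, with $\Lambda$ independent of $R$. By Lemma \ref{lem-local}(c), $\psi^R$ is bounded in $C^{1,1/2}$ on each fixed disk.

A subsequence therefore converges in $C^1_{loc}$ to some $\psi$ with values in $E$, and $u=\log h+\psi$ solves \eqref{main}. By Fatou's lemma $\cE(u)$ and $\cN(u;\R^2)$ are finite. Lemma \ref{lem-infty} shows that $u$ is topological.

\medskip

\noindent{\bf Step three: the value of the energy.}
For large $|x|$ we have $\phi(x)\in\cP_\delta$. Thus $\sigma(\phi)\in L^2(\R^2)$, and Lemma \ref{lem-vac} gives
\[
c|\nabla\psi|^2\le\sum_i\phi_i|\nabla\psi_i|^2\le8|\nabla f|^2+C|x|^{-2},\qquad|\psi(x)|\le C\log|x| .
\]
It follows that $\int_{B_{2R}\setminus B_R}|\sigma(\phi)||\nabla\psi|\to0$. Identity \eqref{en-disk} holds for $u$ on every large disk. By \eqref{proj}, its first boundary integral tends to zero along a sequence of radii. Since $\partial_\nu\log h=2N/R+O(R^{-2})$, it remains to show that
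\begin{equation}\label{LP}
N\cdot\phi(x)\to\max_{y\in\cP}N\cdot y\quad\text{as }|x|\to\infty .
\end{equation}

The distance from $\phi(x)$ to $\cP$ tends to zero, which gives the upper bound. Let $y\in\cP$. We have $y\cdot u\le C$ and $-\phi\cdot u\le n/e$. Also $\Pi(y-\phi)=\Pi(v-\phi)$. Therefore
\[
(y-\phi)\cdot\log h=(y-\phi)\cdot u-(y-\phi)\cdot\psi\le C+C|\sigma(\phi)|\log|x| .
\]
Since $\log h=2N\log|x|+O(1)$, we get $N\cdot(y-\phi)\le o(1)$. This proves \eqref{LP} and part (1).

\medskip

\noindent{\bf Step four: necessity of $(V1)$.}
Let $\xi\in\R^n_+\setminus\{0\}$ satisfy $A\xi=0$, and let $u$ be any solution. Then $\xi\cdot(u-\log h)$ is harmonic on $\R^2$. So the mean of $\xi\cdot u$ over $\partial B_R$ is $2\,\xi\cdot N\log R+O(1)$, where $\xi\cdot N>0$.

If $\nabla f\in L^2$, the Cauchy--Schwarz inequality shows that the mean of $f_i$ over $\partial B_R$ is $O(\sqrt{\log R})$. By Jensen's inequality the mean of $u_i$ is then at most $\log\log R+C$. This is a contradiction. $\Box$

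\bigskip

\noindent{\bf Proof of Theorem \ref{thm-profile}.}
Let $V=\diag(v)$, $S=V^{1/2}AV^{1/2}$ and $\omega=V^{1/2}(u-\log v)$. Away from the vortex points,
\[
\Delta\omega=S^2\omega+O(|\omega|^2)\quad\text{for }|\omega|\le1 .
\]
The matrix $S^2$ is positive definite. So there are $\beta,c_0>0$, depending only on $A$ and $v$, such that $\Delta|\omega|^2\ge c_0^2|\omega|^2$ wherever $|\omega|\le\beta$.

Suppose $|\omega|\le\beta$ on a disk $B_r(x)$. We compare $|\omega(x+z)|^2$ with
\[
\beta^2\,\frac{\cosh c_0z_1+\cosh c_0z_2}{\cosh(c_0r/\sqrt2)}
\]
and obtain
\begin{equation}\label{barrier}
|\omega(x)|^2\le4\beta^2e^{-c_0r/\sqrt2}.
\end{equation}
Hence $\omega$ decays exponentially at infinity, and so does $\nabla\omega$ by interior estimates. The two integral formulas now follow from Lemma \ref{lem-energy} and from integrating \eqref{main}.

By Lemma \ref{lem-area}, $\cN(u;\R^2)\le\Lambda$, where $\Lambda$ depends only on $A$, $v$ and the bound for $|N|$. Lemma \ref{lem-local}(a) gives $\phi\le C$. In view of \eqref{barrier}, it is enough to find a uniform $d_0$ such that $|\omega(x)|\le\beta$ whenever $d(x)\ge d_0$.

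If there is no such $d_0$, then after translations we have topological solutions $u^k$ with $|\omega^k(0)|>\beta$ whose vortex points tend to infinity. Lemma \ref{lem-local}(c), with $h\equiv1$, gives a subsequence converging in $C^1_{loc}$. The limit is an entire solution with no vortex points, with $\cN\le\Lambda$ and $|\omega(0)|\ge\beta$. It is topological by Lemma \ref{lem-infty}, so its energy is zero. Thus $\phi\equiv v$, a contradiction. $\Box$

\section{Condensates on closed surfaces}

The function $u^0$ is bounded above, and $e^{\tau u^0}$ depends continuously on $\tau\in[0,1]$ in $L^2(M)$. So $(\tau,w)\mapsto\cT_\tau(w)$ is a continuous compact map from $[0,1]\times X$ to $X$. Its fixed points are the solutions of
\[
\Delta w=\tau F_\tau(w),\qquad\overline{F_\tau(w)}=0 .
\]
For a fixed point put $u=\tau u^0+w$. We claim that
\begin{equation}\label{closed}
\int_M|\nabla f|^2\le\pi v\cdot N,\qquad\int_MW(\phi)\le4\pi\epsilon^2v\cdot N,\qquad\int_M\Theta(\phi)=-4\pi\epsilon^2m .
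\end{equation}
The last formula is $\overline{F_\tau(w)}=0$. For $\tau>0$ the first two follow from Lemma \ref{lem-energy}, with $\lambda=\tau\epsilon^{-2}$ and strengths $\tau\gamma_l$. For $\tau=0$ the function $w$ is constant, and \eqref{alg} gives $0\le W(\phi)=4\pi\epsilon^2(v-\phi)\cdot N\le4\pi\epsilon^2v\cdot N$. This proves the claim.

By the Cauchy--Schwarz inequality $(\int_M\Theta_i)^2\le\int_M\phi_i\int_MW$. So \eqref{closed} implies
\begin{equation}\label{lower}
\int_M\phi_i\ge c\,\epsilon^2\quad\text{if }m_i\ne0,
\end{equation}
with $c>0$ independent of $\epsilon$ and $\tau$.

\begin{lem}\label{lem-comp}
Consider a family of fixed points, with $\tau\in[0,1]$ and $\epsilon$ in a compact subset of $(0,\infty)$. Suppose that $f$ is bounded in $L^2(M)$, and that for each $i$ either $m_i\ne0$ or $\max_M\phi_i$ is bounded away from zero. Then the family is bounded in $X$.
\end{lem}

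\noindent{\bf Proof.}
By \eqref{closed}, $f$ is bounded in $H^1$. So $F_\tau(w)$ is bounded in $L^2$, and $w-\bar w$ is bounded in $X$. Since $u^0$ has zero mean, Jensen's inequality gives $\bar w_i\le\log\int_M\phi_i\le C$. By \eqref{lower}, $\max_M\phi_i$ is bounded away from zero for every $i$. Since $u^0$ is bounded above, $\bar w_i\ge-C$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{thm-degree}.}
The set
\[
\mathcal U=\Big\{(\tau,w):\ \int_M\chi_y(e^{\tau u^0+w})>\tfrac12\Big\}
\]
is open in $[0,1]\times X$, by dominated convergence.

\medskip

\noindent{\bf Step one: no fixed point reaches $\partial\mathcal U$.}
Take a fixed point in $\overline{\mathcal U}$, and let $t=\int_M\chi_y(\phi)\ge\frac12$. In this step the constants are independent of the $p_l$ and $\gamma_{il}$.

On $\R^n_+$ the functions $W$ and $\Theta$ have the same zeros, and $y$ is the only zero of $\Theta$ in $\mathbb B_{2\eta}$. So $W\ge c$ on $\R^n_+\cap(\mathbb B_{2\eta}\setminus\mathbb B_\eta)$. By \eqref{closed},
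\[
|\{\phi\in\mathbb B_{2\eta}\setminus\mathbb B_\eta\}|\le C\epsilon^2|N| .
\]
The Sobolev--Poincar\'e inequality, \eqref{MM} and \eqref{closed} give
\[
\|\chi_y(\phi)-t\|_{L^2}\le C\|\nabla(\chi_y(\phi))\|_{L^1}\le C\epsilon|N| .
\]
Consequently
\[
t(1-t)=\int_M(\chi_y(\phi)-t)^2+\int_M\chi_y(\phi)\big(1-\chi_y(\phi)\big)\le C\epsilon^2(1+|N|)^2 .
\]
Since $t\ge\frac12$, the same bound holds for $1-t$, and so
\begin{equation}\label{small}
|\{\phi\notin\mathbb B_\eta\}|\le C\epsilon^2(1+|N|)^2 .
\end{equation}
For small $\epsilon_0$ the right hand side is less than $\frac14$. Then $t>\frac34$, and the fixed point is not on $\partial\mathcal U$.

\medskip

\noindent{\bf Step two: compactness and convergence.}
By \eqref{small}, $f$ is bounded on a set of measure at least $\frac34$. Poincar\'e's inequality and \eqref{closed} then bound $f$ in $H^1$, uniformly in $\tau$ and $\epsilon$. For $i\in J$ the function $\phi_i$ is bounded away from zero on that set, and for $i\notin J$ we have $m_i\ne0$. By Lemma \ref{lem-comp}, for fixed $\epsilon$ the fixed points in $\mathcal U$ are bounded in $X$.

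Where $\phi\in\mathbb B_\eta$ we have $|\phi-y|^2\le C|\Theta(\phi)|^2\le CW(\phi)$. With \eqref{closed} and \eqref{small}, this shows that $\phi\to y$ in measure as $\epsilon\to0$. The $H^1$ bound on $f$ upgrades this to convergence in every $L^p$.

\medskip

\noindent{\bf Step three: the degree.}
By homotopy invariance we may compute the degree at $\tau=0$. The range of $\cT_0$ consists of constants. So $d_y$ is the Brouwer degree of
\[
F_0(w)=\epsilon^{-2}A\big(\Theta(e^w)+4\pi\epsilon^2m\big)
\]
on a large bounded part of $\{w\in\R^n:\chi_y(e^w)>\frac12\}$.

For small $\epsilon_0$, the equation $\Theta(y^*)=-4\pi\epsilon^2m$ has exactly one solution $y^*$ in $\mathbb B_{2\eta}$, and it lies in $\mathbb B_\eta$. Its coordinates with $i\in J$ are positive. For $i\notin J$,
\[
y^*_i=-4\pi\epsilon^2m_i/\sigma_i(y^*),
\]
and $\sigma_i(y^*)$ has the sign of $\sigma_i(y)$.

Thus $y^*$ has the form $e^w$ if and only if $m_i\sigma_i(y)<0$ for all $i\notin J$. In that case $F_0$ has exactly one zero in the region, and its Jacobian there is $\epsilon^{-2n}\det A\,\det D\Theta(y^*)\prod_iy_i^*$. By \eqref{det}, this has the stated sign. Otherwise $F_0$ has no zero in the region. $\Box$

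\bigskip

\noindent{\bf Proof of Theorem \ref{thm-bound}.}
Here $\tau=1$. By \eqref{closed}, $f-\bar f$ is bounded in every $L^p$, $p<\infty$, uniformly in $\epsilon$. Chebyshev's inequality gives, for each solution, a point $x_0$ with
\begin{equation}\label{x0}
|f(x_0)-\bar f|\le C,\qquad W(\phi(x_0))\le C\epsilon^2 .
\end{equation}

Let $\epsilon$ be large. By \eqref{lower}, $\bar f_i\ge c\epsilon$ for every $i$, so $\phi_i(x_0)\ge c\epsilon^2$. Since $A$ is invertible, $|\sigma(\phi(x_0))|\ge c\epsilon^2$. Hence $W(\phi(x_0))\ge c\epsilon^6$, contradicting \eqref{x0}. So there is no solution for large $\epsilon$.

Now let $\epsilon$ range over a compact subset of $(0,\infty)$. By Lemma \ref{lem-comp} it suffices to bound $\bar f$. Suppose $\bar f$ is unbounded along a sequence of solutions. After passing to a subsequence, there is a nonempty $J\subset I$ such that $\bar f_i\to\infty$ for $i\in J$ and $\bar f_i$ is bounded for $i\notin J$. We may also assume that
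\[
|\bar f|^{-2}(\bar f_1^2,\dots,\bar f_n^2)\to\xi .
\]
Then $\xi\in\R^n_+\setminus\{0\}$ is supported in $J$.

By \eqref{x0}, $|\bar f|^{-2}\phi(x_0)\to\xi$, and $\sigma_i(\phi(x_0))\to0$ for $i\in J$. Therefore $(A\xi)_i=0$ for $i\in J$, and
\[
\Delta(\xi\cdot w)=\epsilon^{-2}\sum_{j\notin J}(A\xi)_j\Theta_j(\phi)+4\pi\xi\cdot N .
\]
For $j\notin J$ the function $f_j$ is bounded in $L^6$, and $|\Theta_j(\phi)|\le f_j\sqrt{W(\phi)}$. So the right hand side is bounded in $L^{3/2}$, and $\xi\cdot w$ has bounded oscillation.

On the other hand $f_i/\bar f_i\to1$ in measure for $i\in J$. So $\xi\cdot u$ differs from a constant by a function that tends to zero in measure. It follows that the fixed function $\xi\cdot u^0=\xi\cdot u-\xi\cdot w$ is essentially bounded. But $\xi\cdot N>0$, so $\xi\cdot u^0$ tends to $-\infty$ at some $p_l$. This contradiction proves the estimate.

The degree of $X$ is thus independent of $\epsilon$, and it vanishes for large $\epsilon$. $\Box$

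\bigskip

\noindent{\bf Proof of Theorem \ref{thm-liou}.}
The lower bound is \eqref{lower}. For the upper bound, note that $\phi_i\le CW(\phi)$ where $\phi\in\mathbb B_\eta$, because $\sigma_i$ does not vanish on $\mathbb B_\eta$. The remaining set $M'$ has measure at most $\min\{\frac14,C\epsilon^2\}$ by \eqref{small}. The function $(f_i-\sqrt\eta)^+$ vanishes outside $M'$, so
\[
\|(f_i-\sqrt\eta)^+\|_{L^2}\le C\|\nabla f\|_{L^1(M')}\le C|M'|^{1/2}\le C\epsilon .
\]
Together with \eqref{closed}, this gives $\int_M\phi_i\le C\epsilon^2$.

The alternative follows by the argument of Brezis and Merle \cite{BM}. We use their inequality: if $\Delta z=\theta$ in a disk, $z=0$ on its boundary and $\|\theta\|_{L^1}\le1$, then $\int e^{8|z|}$ is bounded by a constant depending only on the disk.

Let $\theta^k=\epsilon_k^{-2}A\Theta(e^{u^k})$. Since $|\Theta_i|\le f_i\sqrt W$, the sequence $\theta^k$ is bounded in $L^1$. Also $|\theta^k|\le C(1+|e^{\hat u^k}|^2)$. Along a subsequence $|\theta^k|\,dV_g$ converges weakly to a measure $\mu$. Let $Z$ be the finite set of its atoms of mass at least $1$. Near such an atom $\theta^k$ is unbounded, so $\max_i\hat u_i^k$ is unbounded from above.

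If $x\notin Z$, take an isothermal disk about $x$ on which $\int|\theta^k|\le1$ for large $k$. Solve $\Delta z^k=\theta^k$ there with zero boundary values. Each $\hat u_i^k-z_i^k$ is subharmonic, and its positive part is bounded in $L^1$. So it is bounded above on a smaller disk. There $e^{\hat u^k}$ is bounded in $L^8$ and $\theta^k$ is bounded in $L^4$. Repeating the argument, now with $z^k$ bounded, shows that $\hat u^k$ is bounded above near $x$. This gives (2) if $Z\ne\emptyset$.

If $Z=\emptyset$, then $\theta^k$ is bounded. So $\hat u^k-u^0$ minus its mean is precompact in $C^1(M)$, and the mean is bounded by the two mass bounds. We may pass to the limit in the equation, which gives (1). $\Box$

\section{Local estimates}

This section proves the two lemmas used in Section 4. We take $\epsilon=1$ and assume $v>0$, $(V1)$ and $(V2)$. The center of the disks is arbitrary.

\begin{lem}\label{lem-local}
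Let $u$ solve \eqref{main} in $B_{4r}$, with $\cN(u;B_{4r})\le\Lambda\le r^2$. There is $C$, depending only on $A$, $v$ and $r$, with the following properties.
\begin{itemize}
\item[(a)] $|\phi|\le C$ on $\overline{B_{3r}}$.
\item[(b)] If $B_{4r}$ contains no vortex point, then $|\nabla\phi|\le C$ on $B_{2r}$.
\item[(c)] Suppose $u=\log h+\psi$, where $\psi$ takes values in $E$ and $\Delta\psi=A\Theta(\phi)$ in $B_{4r}$. If $|\log h|\le\Lambda'$ on $B_{4r}\setminus B_r$, then $\|\psi\|_{C^{1,1/2}(B_{2r})}\le C(1+\Lambda')$.
\end{itemize}
\end{lem}

\noindent{\bf Proof.}
Outside a set of area at most $r^2$, $\phi$ lies in the compact set $\cP_\delta$. Poincar\'e's inequality therefore bounds $f$ in $H^1(B_{4r})$, and so $A\Theta(\phi)$ is bounded in $L^4$. Let $z$ solve
\[
\Delta z=A\Theta(\phi)\ \text{ in }B_{4r},\qquad z=0\ \text{ on }\partial B_{4r}.
\]
Then $\|z\|_{C^{1,1/2}}\le C$.

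Since the sources are nonnegative, $u_i-z_i$ is subharmonic, and so is $e^{u_i-z_i}$. The latter is bounded in $L^1$. The mean value inequality gives (a).

In case (b), for a suitable $C_0$ the function $b=C_0-(u_i-z_i)$ is positive and harmonic in $B_{3r}$. So $|\nabla b|\le Cb$ in $B_{2r}$, and
\[
|\nabla\phi_i|\le\phi_i(|\nabla b|+|\nabla z_i|)\le Ce^{-b}(1+b)\le C .
\]

In case (c), $\psi_i-z_i$ is harmonic. By (a) it is at most $C+\Lambda'$ on $\partial B_{3r}$, and hence in $B_{3r}$. The annulus $B_{2r}\setminus B_r$ has area greater than $r^2$, so it contains a point where $\phi\in\cP_\delta$. At that point $|\psi|\le C(1+\Lambda')$ by Lemma \ref{lem-vac}(b). Harnack's inequality bounds $\psi-z$ on $B_{5r/2}$, and interior estimates for harmonic functions give (c). $\Box$

\begin{lem}\label{lem-infty}
If $u$ solves \eqref{main} on $\R^2$ and $\cN(u;\R^2)<\infty$, then $\sigma(\phi(x))\to0$ as $|x|\to\infty$.
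\end{lem}

\noindent{\bf Proof.}
Apply Lemma \ref{lem-local}(b) on disks of a fixed large radius far from the vortex points. It shows that $\nabla(\sigma(\phi))$ is bounded outside a compact set. The function $\min\{1,\delta^{-2}|\sigma(\phi)|^2\}$ is thus uniformly continuous near infinity. It is integrable, so it tends to zero. $\Box$

\end{document}
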